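\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{slashed}
\usepackage[margin=1in]{geometry}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\bar\partial}
\newcommand{\Dirac}{\slashed{D}}

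\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Gauge theory on $T^*\CP^n$: \\ an ADHM classification of $\Sp(n)$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the $\Sp(n)$-instantons with quadratic curvature decay on the Calabi hyperk\"ahler manifold $X = T^*\CP^n$, for every $n \geq 2$ and every unitary gauge group, with no symmetry assumption. They correspond bijectively to the nondegenerate solutions of an explicit system of matrix equations. This extends the theorem of Kronheimer and Nakajima for $T^*\CP^1$ to all dimensions. For $n = 2$ and gauge group $\SO(3)$ we list all such instantons: each is $\SU(3)$-invariant, and the connection found by Alonso, Madnick and Windes is the only irreducible one. In contrast, $T^*\CP^2$ carries non-invariant instantons with gauge group $\U(3)$, and irreducible families of arbitrarily large dimension with gauge group $\U(4)$.
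\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A unitary connection over a hyperk\"ahler $4n$-manifold is an \emph{$\Sp(n)$-instanton} if its curvature has type $(1,1)$ for each of $I$, $J$ and $K$. For $n = 1$ this is the anti-self-dual (ASD) equation, whose finite-energy solutions on the basic non-compact examples are completely known. Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM} reduced them to linear algebra on $\R^4$. Kronheimer and Nakajima \cite{KN} did the same on the ALE spaces, the simplest of which is $T^*\CP^1$.

For $n \geq 2$ the equation is overdetermined. The ADHM recipe still produces solutions on $\HH^n$ and $\mathbb{HP}^n$ \cite{CGK, MCS}, and particular classes of instantons on the Grassmannians $\mathrm{Gr}_2(\C^{n+2})$ have been described by monads \cite{NN}. The higher-dimensional analogues of $T^*\CP^1$ are Calabi's asymptotically conical manifolds $X = T^*\CP^n$ \cite{Calabi}. Here the tautological line bundle is a well-known solution (see \cite{Hitchin}), and Madnick and Windes \cite{MW} have begun a general study of asymptotically conical $\Sp(n)$-instantons.

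The classification results available on $X$ concern $n = 2$ and assume $\SU(3)$-invariance, which reduces the equation to an ODE. Abelian solutions were studied by Fowdar \cite{Fowdar} and by Alonso, Madnick and Windes \cite{AMW}. For gauge group $\SO(3)$, it is shown in \cite{AMW} that the invariant $\Sp(2)$-instantons consist of a sequence of reducible connections and a single irreducible one, $A_\wedge$.

This leaves open what the solutions are when no symmetry is imposed. We answer this question for connections with \emph{quadratic curvature decay}, meaning that $|F_A| = O(\mathrm{dist}^{-2})$. This class contains all asymptotically conical instantons, whatever their limit and their rate. We do not treat slower decay, nor Hermitian Yang--Mills connections or $\Spin(7)$-instantons that fail to be $\Sp(n)$-instantons.

\subsection{Main results} \label{sub:Main}

Fix $n \geq 2$. For $\nu \in \{n, n+1\}$, let $V_\nu$ be the complex vector space with basis $\alpha_0, \ldots, \alpha_\nu$, $\beta_0, \ldots, \beta_\nu$, and write $v = \sum (z_l \alpha_l + w_l \beta_l)$. The antilinear map $j$ with $j\alpha_l = \beta_l$ and $j\beta_l = -\alpha_l$ makes $V_\nu$ a left $\HH$-module. Put
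$$q(v) = \sum_{l=0}^\nu z_l w_l, \qquad P_\nu = \{ v \in V_\nu - 0 : q(v) = 0, \ |z| = |w| \}.$$
Let $z' = (z_0, \ldots, z_n)$ and $w' = (w_0, \ldots, w_n)$. An element $g \in \U(1)$ multiplies $z'$ by $g$ and $w'$ by $g^{-1}$, and fixes $z_{n+1}$ and $w_{n+1}$. The Calabi manifold is the hyperk\"ahler quotient
$$X = \{ x \in V_n : x + \beta_{n+1} \in P_{n+1} \} / \U(1),$$
and its asymptotic cone is $P_n/\U(1)$. Let $\cL$ be the line bundle of which $z_0, \ldots, z_n$ are sections, with its natural connection.

\begin{defn} \label{def:ADHM}
A \emph{module of level $\nu$} is a finite-dimensional vector space $C = \bigoplus_{i \in \Z} \bigoplus_{m=0}^n C^i_m$ on which each $v \in V_\nu$ acts, linearly in $v$, by an operator raising the \emph{degree} $i$ by one. For $l \leq n$ we require that $\alpha_l$ raise and $\beta_l$ lower the \emph{weight} $m$ by one, while $\alpha_{n+1}$ and $\beta_{n+1}$ preserve it. We also require that, for some operator $\st$,
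\begin{equation} \label{eq:A1}
v^2 = q(v)\,\st \qquad \text{for all } v \in V_\nu.
\end{equation}
Define an operator of degree two by
$$\sL = \left( n + \tfrac12 - m \right) \st - \sum_{l=0}^n \beta_l \alpha_l \qquad \text{on } C_m.$$
An \emph{ADHM datum of level $\nu$} is a module concentrated in degrees $|i| < \nu$, with Hermitian inner products on the spaces $C^i_m$, such that
\begin{equation} \label{eq:A2}
[\sL, \sL^*] = \deg, \qquad [\sL^*, v] = (jv)^* \quad \text{for all } v \in V_\nu,
\end{equation}
and such that for each $v \in P_\nu$ the complex $(C, v)$ is exact outside degree zero.
\end{defn}

For such a datum, the spaces $\ker v \cap \ker v^* \subset C^0$ form a subbundle $E(C) \subset \bigoplus_m C^0_m \otimes \cL^m$ over $P_\nu/\U(1)$, which we equip with the projected connection. When $\nu = n+1$, taking $v = x + \beta_{n+1}$ gives a connection over $X$.

\begin{thm} \label{thm:Main}
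Let $n \geq 2$. The map $C \mapsto E(C)$ induces bijections, from unitary isomorphism classes to gauge equivalence classes:
\begin{enumerate}[(a)]
\item between ADHM data of level $n+1$ and $\Sp(n)$-instantons with quadratic curvature decay on Hermitian vector bundles over $T^*\CP^n$;
\item between ADHM data of level $n$ and those $\Sp(n)$-instantons on the asymptotic cone that are pulled back from its link.
\end{enumerate}
In both cases, module homomorphisms correspond bijectively to parallel bundle maps.
\end{thm}

We know of no earlier completeness theorem like (a) on a non-flat hyperk\"ahler manifold of dimension greater than four. The three-term monads of \cite{ADHM, KN} are replaced by complexes with $2n+1$ terms, whose reality condition (\ref{eq:A2}) has the form of the K\"ahler identities. Part (b) covers in particular all instantons on $\mathrm{Gr}_2(\C^{n+1})$. For $n = 2$ these are the instantons on $\CP^2$, which were classified by Buchdahl \cite{Buchdahl}.

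For the gauge group considered in \cite{AMW}, we can list the solutions.

\begin{thm} \label{thm:SO3}
Every $\Sp(2)$-instanton on $T^*\CP^2$ with gauge group $\SO(3)$ and quadratic curvature decay is gauge equivalent either to the reducible connection on $\R \oplus \cL^m$ for some $m \geq 0$, or to the connection $A_\wedge$ of \cite{AMW}. In particular, there is no irreducible such instanton with gauge group $\SU(2)$.
\end{thm}

So in rank two, symmetry is a consequence of the equation. This fails already in rank three.

\begin{thm} \label{thm:Families}
Let $n \geq 2$. Among the irreducible $\Sp(n)$-instantons on $T^*\CP^n$ with quadratic curvature decay, there are:
\begin{enumerate}[(a)]
\item instantons with gauge group $\U(n+1)$ that are not $\SU(n+1)$-invariant;
\item for each $k \geq 1$, a $2(k+n-1)$-parameter family of pairwise inequivalent instantons with gauge group $\U(2n)$.
\end{enumerate}
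\end{thm}

Here is the plan. In \S\ref{sec:Calabi} we extend an instanton on $X$ to the hypercomplex cone $P_{n+1}/\U(1)$. In \S\ref{sec:Data} we study the algebra defined by (\ref{eq:A1}), which both resolves the diagonal of this cone and satisfies the Hodge--Riemann relations. In \S\ref{sec:Ur} we couple the algebra to the Dolbeault complex of the instanton, and find the ADHM datum inside the resulting $L^2$ cohomology. This proves Theorem \ref{thm:Main}, and Theorem \ref{thm:Families} follows. In \S\ref{sec:SO3} we prove a sharp inequality between the characteristic numbers of an $\SO(3)$-instanton and deduce Theorem \ref{thm:SO3}.

\section{The Calabi manifold $X = T^*\CP^n$} \label{sec:Calabi}

After recalling some linear algebra in \S\ref{sub:Prelim}, we describe in \S\ref{sub:Cones} the two cones on which most of the argument takes place. In \S\ref{sub:Extension} we show that quadratic decay is exactly the condition for an instanton on $X$ to extend to the larger cone.

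\subsection{Preliminaries} \label{sub:Prelim}

Let $C$ be a finite-dimensional graded vector space. An operator $\sL$ of degree two has the \emph{hard Lefschetz property} if $\sL^i \colon C^{-i} \to C^i$ is bijective for all $i \geq 0$. It then extends uniquely to an $\mathfrak{sl}_2$-triple $(\sL, \deg, \Lambda)$, and we put $\sw = \exp \frac{\pi}{2}(\sL - \Lambda)$. A \emph{polarization} of $\sL$ is a sesquilinear form $Q$, pairing $C^i$ with $C^{-i}$, such that
$$Q(t,s) = (-1)^{\deg s}\, \overline{Q(s,t)}, \qquad Q(\sL s, t) = -Q(s, \sL t),$$
and such that $Q(\sL^i s, s) > 0$ for all nonzero $s \in C^{-i} \cap \ker \sL^{i+1}$.

\begin{lem}[K\"ahler identities] \label{lem:Linear}
Suppose that $\sL$ has the hard Lefschetz property.
\begin{enumerate}[(a)]
\item The formula $Q(s,t) = \langle s, \sw t \rangle$ matches polarizations with those graded inner products for which $\sL^* = \Lambda$.
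\item Let $d_0, d_1$ have degree one and commute with $\sL$. Then $Q(d_0 s, t) = Q(s, d_1 t)$ for all $s,t$ if and only if
\begin{equation} \label{eq:Kahler}
[\Lambda, d_0] = d_1^*, \qquad [\Lambda, d_1] = -d_0^*.
\end{equation}
\item If (\ref{eq:Kahler}) holds and $d_0^2 = d_1^2 = \{d_0, d_1\} = 0$, then $\{d_0, d_0^*\} = \{d_1, d_1^*\}$ and $\{d_0, d_1^*\} = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s \in C^{-i} \cap \ker \sL^{i+1}$ we have $\sw(\sL^k s/k!) = (-1)^k \sL^{i-k}s/(i-k)!$. Together with $\sw \sL \sw^{-1} = -\Lambda$, this gives (a). In (b), each $d_a$ is a highest weight vector of weight one in $\mathrm{End}(C)$, so $[\Lambda, d_a] = \sw^{-1} d_a \sw$. The condition on $Q$ says that $\sw^{-1} d_0 \sw = d_1^*$, and by the symmetry of $Q$ it also holds for the pair $(d_1, -d_0)$. For (c), apply $[\Lambda, \cdot\,]$ to $\{d_0, d_1\}$ and to $d_0^2$.
\end{proof}

The identities (\ref{eq:Kahler}) pass to graded tensor products, with the product inner product and the sums of the operators. The corresponding polarization is the product of those on the factors.

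\subsection{The hypercomplex cones $U_n$ and $U_{n+1}$} \label{sub:Cones}

A nonzero vector $v$ lies in $P_\nu$ exactly when the complex plane $\HH v$ is isotropic for $q$. The circle acts freely on $P_\nu$, and we put $U_\nu = P_\nu/\U(1)$. The $q$-orthogonal complement $\mathcal{D}_v$ of $\HH v$ is the largest quaternionic subspace of $T_vP_\nu$, and it is complementary to the circle direction. Identifying $TU_\nu$ with $\mathcal{D}$ makes $U_\nu$ a hypercomplex manifold of dimension $4\nu$. This is an instance of Joyce's quotient construction \cite{Joyce}. We give $U_\nu$ the metric restricted from $V_\nu$ to $\mathcal{D}$. It is a cone metric, and it is hyperk\"ahler when $\nu = n$. For the complex structure $I$,
$$U_\nu = Y_\nu / \U(1)_\C, \qquad Y_\nu = \{ v : q(v) = 0, \ z \neq 0, \ w \neq 0 \},$$
since each complexified orbit in $Y_\nu$ meets $P_\nu$ transversally in one circle. Unqualified holomorphic notions refer to $I$.

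Scalar multiplication by $\HH^*$ acts on $U_\nu$ and permutes its complex structures transitively. The word \emph{equivariant} will refer to the subgroup $\C^* \subset \HH^*$.

\begin{defn}
A \emph{conical instanton} on $U_\nu$ is a Hermitian bundle with a unitary connection whose curvature has type $(1,1)$ for $I,J,K$ and vanishes when contracted with any vector tangent to an $\HH^*$-orbit.
\end{defn}

Since $\HH^*$ is simply connected, parallel transport lifts its action to such a bundle, preserving the connection. On $U_n$ these are the instantons of Theorem \ref{thm:Main}(b). The distribution $\mathcal{D}$ defines the Chern connection of $\cL$. It is $\HH^*$-invariant and contains the orbit directions, so $\cL$ is a conical instanton.

\begin{lem} \label{lem:Ward}
A map between conical instantons is parallel if and only if it is holomorphic and equivariant.
\end{lem}

\begin{proof}
Let $\phi$ be holomorphic and equivariant. Along $\HH^* v \cong \C^2 - 0$, in parallel frames, it is a holomorphic matrix homogeneous of degree zero, hence constant. So $\phi$ is $\HH^*$-invariant. As $j$ acts antiholomorphically, $\nabla^{0,1}\phi = 0$ implies $\nabla^{1,0}\phi = 0$. The converse is clear.
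\end{proof}

For a $(0,*)$-form $s$, put $\sigma s = \overline{s(j\,\cdot, \ldots, j\,\cdot)}$, so that $\sigma\, d\bar w_l = d\bar z_l$ and $\sigma\, d\bar z_l = -d\bar w_l$. Define
$$\db_0 = \db, \qquad \db_1 = \sigma^{-1} \db\, \sigma, \qquad \Box = \db_1 \db_0, \qquad \Omega = \sum d\bar w_l \wedge d\bar z_l, \qquad \rho = |v|^2.$$
On $\cL^m$-valued forms, these operators may be computed in $V_\nu$ and then restricted to $\mathcal{D}$. On forms with values in any instanton, $\db_0$ and $\db_1$ square to zero and anticommute, because the relevant curvature components vanish. They commute with $\Omega \wedge$. We normalize norms by $|d\bar z_l| = 1$ in $V_\nu$, so that $|\db\rho|^2 = \rho$. The form $\Omega_{\mathrm{rad}} = \rho^{-1}\, \db_1\rho \wedge \db_0\rho$ is the component of $\Omega$ along the line $\HH v \subset \mathcal{D}_v$. For any function $\chi$,
\begin{equation} \label{eq:Radial}
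\Box \chi(\rho) = 2\chi'\, \Omega + \rho \chi''\, \Omega_{\mathrm{rad}}.
\end{equation}

Let $\Theta$ be the holomorphic volume form on $U_\nu$ obtained by contracting the residue of $dz\,dw/q$ with the generator $\zeta = (z', -w')$ of $\U(1)_\C$. We have $dq(j\zeta) = |\zeta|^2 > 0$, and quaternionic matrices have positive complex determinant. So $\Theta$ has constant phase on all bases $(e_1, je_1, \ldots, e_\nu, je_\nu)$ of $\mathcal{D}$. After multiplying $\Theta$ by a constant, $\Omega^\nu \wedge \Theta/\nu!$ is therefore a positive volume form. \emph{All $L^2$ products on $U_\nu$ use this volume form.} The next lemma is a version of Verbitsky's identities for HKT manifolds \cite{Verbitsky}.

\begin{lem} \label{lem:HKT}
On forms with values in a conical instanton, the pair $(\db_0, \db_1)$ satisfies (\ref{eq:Kahler}), where $\Lambda$ is the adjoint of $\Omega \wedge$.
\end{lem}

\begin{proof}
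Grade forms by their degree minus $\nu$. Let $t^\ddagger$ be $\sigma^{-1}t$ with the order of its factors reversed. Checking on a single quaternionic line, we find $\langle s, \sw t \rangle_{L^2} = \int t^\ddagger \wedge s \wedge \Theta$. Also $(\db_1 t)^\ddagger = -(-1)^{p}\, \db(t^\ddagger)$ for a $(0,p)$-form $t$. Since $\Theta$ is holomorphic, Stokes' theorem gives $Q(\db_0 s, t) = Q(s, \db_1 t)$ for compactly supported forms. The proof of Lemma \ref{lem:Linear}(b) now applies.
\end{proof}

\subsection{Extension across infinity} \label{sub:Extension}

Write elements of $V_{n+1}$ as $(x,u) = x + u\beta_{n+1}$, with $x \in V_n$ and $u \in \HH$. Inside $U_{n+1}$ we have $X = \{u = 1\}$ and $U_n = \{u = 0\}$. Moreover $U_{n+1} - U_n \cong X \times \HH^*$, with projection $\pi(x,u) = u^{-1}x$. The pullback by $\pi$ of an $\Sp(n)$-instanton is a conical instanton on this open set.

Suppose that $x$ represents a point of $X$ and that $y \in P_n$ is $q$-orthogonal to $\HH x$. Then $h \mapsto [x + hy]$ is a triholomorphic map $\HH \to X$. We call it a \emph{flat plane}. Instantons restrict to ASD connections on flat planes.

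\begin{prop}[Extension across infinity] \label{prop:Extension}
Restriction to $X$ is an equivalence from conical instantons on $U_{n+1}$ to $\Sp(n)$-instantons on $X$ with quadratic curvature decay, the morphisms being parallel maps.
\end{prop}

\begin{proof}
The map $x \mapsto (x,1)/|x|$ takes $X$ into a compact subset of $U_{n+1}$ and has derivative $O(|x|^{-1})$. So restrictions have quadratic decay. Parallel maps extend across the codimension-four submanifold $U_n$. It remains to extend $\pi^*A$ smoothly when $A$ has quadratic decay; the extension is then a conical instanton by continuity.

For $y = (z,w) \in P_n$, choose a unit vector $e \in \C^{n+1}$ orthogonal to $z$ and $\bar w$. This is possible because $n \geq 2$. Put $x(y) = (e,0)$. As $y$ ranges over a small ball $B$ transverse to the circle action, we can choose $x(y)$ smoothly, and $(y,u) \mapsto (y + u\,x(y), u)$ gives coordinates near a point of $U_n$. In them $\pi(y,u) = x(y) + u^{-1}y$, so each slice $\{y\} \times \HH^*$ maps to a flat plane. With $s = |u|$, the curvature of $\pi^*A$ satisfies
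\begin{equation} \label{eq:Decay}
|F_{yy}| \leq C, \qquad |F_{yu}| \leq C s^{-1}, \qquad |F_{uu}| \leq C s^{-2}.
\end{equation}

\emph{Step 1: each slice has finite energy.} The link $\Sigma$ of $U_n$ is the unit sphere bundle of $T^*\CP^n$, and the Gysin sequence gives $H_3(\Sigma; \R) = 0$. After rescaling by $1/R$, the spheres $\{|h| = R\}$ in a flat plane converge smoothly to a sphere in $\Sigma$. For large $R$ they therefore bound real $4$-chains $N_R$ which depend continuously on $R$, have volume $O(R^4)$, and lie where $|x|$ is comparable to $R$. Closing up the annulus $\{R_0 \leq |h| \leq R\}$ with $N_{R_0}$ and $N_R$ gives a cycle whose class is independent of $R$. Since $\int_{N_R} \mathrm{tr}\, F_A^2$ is bounded, so is the integral of $\mathrm{tr}\,F_A^2$ over the annulus. For an ASD connection this integral is the energy.

\emph{Step 2: $F_{uu}$ is locally bounded.} Let $\mathcal{E}(y,s)$ be the energy of the slice over $y$ in $\{0 < |u| < s\}$. Stokes' theorem and (\ref{eq:Decay}) give $|\mathcal{E}(y,s) - \mathcal{E}(y',s)| \leq C|y - y'|$, uniformly in $s$. After shrinking $B$, we may thus assume that $\mathcal{E}(y,2s_0)$ is as small as we wish for some $s_0$ and all $y \in B$. Uhlenbeck's removable singularity theorem and small-energy estimate in dimension four \cite{Uhlenbeck} then give $|F_{uu}| \leq C$ for $s \leq s_0$.

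\emph{Step 3: a gauge with logarithmic growth.} Cover $S^3$ by two caps with connected overlap, and fix a point $\theta$ in the overlap. Take a unitary frame over $B \times \{s_0 \theta\}$ and transport it along the rays $\{y\} \times (0,s_0]\theta$. Then transport it within each sphere $\{y\} \times \{|u| = s\}$, along a smooth contraction of either cap to $\theta$. By (\ref{eq:Decay}) and Step 2, the connection form in both gauges is $O(|\log s|)$. The transition function $g$ is the holonomy around loops in these spheres, so $g = 1 + O(s^2)$, and $dg = O(|\log s|)$. Patching by $\exp(\chi \log g)$, with $\chi$ a cutoff on $S^3$, gives one gauge in which the connection form $a$ is $O(|\log s|)$.

\emph{Step 4: regularity.} Now $a \in L^p$ for all finite $p$. The instanton equation $\pi^\perp(da + a \wedge a) = 0$, where $\pi^\perp$ is the projection away from $\mathfrak{sp}(n+1)$, holds weakly across $\{u = 0\}$. Take $p$ large. On a small ball, the implicit function theorem gives a $W^{1,p}$ gauge transformation after which $d^*a = 0$. The operator $d^* \oplus \pi^\perp d$ has injective symbol, because no real $2$-plane is invariant under both $I$ and $J$. Elliptic bootstrapping shows that $a$ is smooth. The transition functions between such gauges solve $dg = ga' - ag$, so they extend smoothly too.
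\end{proof}

The slices $\{u = 1/R\}$ are rescaled copies of $X$ that converge to $U_n$. Hence the rescalings of $A$ converge smoothly to a conical instanton $A_\infty$ on $U_n$.

\section{ADHM data and their bundles} \label{sec:Data}

Modules of level $\nu$ are the finite-dimensional graded modules over an algebra $\sA = \sA_\nu$. It is generated by $V_\nu$ and the weight projections $1_0, \ldots, 1_n$, subject to the weight rules and (\ref{eq:A1}). We prove the Hodge--Riemann relations for $\sA$ in \S\ref{sub:Algebra} and relate $\sA$ to the diagonal of $U_\nu$ in \S\ref{sub:Diagonal}. In \S\ref{sub:Construction} we prove all of Theorem \ref{thm:Main} except surjectivity.

\subsection{The algebra $\sA$} \label{sub:Algebra}

Equation (\ref{eq:A1}) says that $\{\alpha_l, \beta_l\} = \st$ for all $l$, and that all other anticommutators of basis vectors vanish. It follows that $\st$ and $\sL$ are central. For $0 < \epsilon < \frac12$, put
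$$\sL_\epsilon = \sL + \epsilon\, [\alpha_{n+1}, \beta_{n+1}] \quad \text{if } \nu = n+1, \qquad \sL_\epsilon = \sL \quad \text{if } \nu = n.$$
This element commutes with $V_n$, though not with all of $V_{n+1}$. Let $\ddagger$ be the antilinear anti-automorphism of $\sA$ with $v^\ddagger = -jv$ and $1_m^\ddagger = 1_m$. We call a sesquilinear form $Q$ on a module \emph{invariant} if distinct weights are orthogonal and $Q(vs,t) = Q(s,(jv)t)$.

The proof of the next proposition expresses $\sA$ through the cohomology of toric varieties. For $\nu = n$, such a description is due to McBreen and Webster \cite{McBW}.

\begin{prop}[Hodge--Riemann relations] \label{prop:HR}
There is a linear functional $\Tr$ on $\sA$, supported in degree $2\nu$ and vanishing on supercommutators, with the following property. Grade $\sA 1_m$ by $\deg - \nu$. Then for every $0 < \epsilon < \frac12$, right multiplication by $\sL_\epsilon$ has the hard Lefschetz property and is polarized by $Q(a,b) = \Tr(b^\ddagger a)$.
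\end{prop}

\begin{proof}
Let $\widetilde{\sA}$ be the algebra defined in the same way, but with all weights $m \in \Z$ allowed. Put $D_l^- = \alpha_l\beta_l$ and $D_l^+ = -\beta_l\alpha_l$. For $\delta \in \{0,+,-\}^{\nu+1}$, let $c_\delta$ be the ordered product of the $\alpha_l$ with $\delta_l = +$ and the $\beta_l$ with $\delta_l = -$. The usual basis of a Clifford algebra shows that $\widetilde{\sA} = \bigoplus_{\delta, m} c_\delta \mathsf{S} 1_m$, where
$$\mathsf{S} = \C[\st, D_l^\pm] / (D_l^- - D_l^+ - \st, \ D_l^+ D_l^-), \qquad c_\delta^\ddagger c_\delta = D_\delta := \prod_{\delta_l \neq 0} D_l^{\delta_l}.$$

Let $\Delta_m$ be the intersection of the hyperplane $\sum \theta_l = n + \frac12 - m$ with the box $[0,1]^{n+1}$ if $\nu = n$, or with $[0,1]^{n+1} \times [-\epsilon, \epsilon]$ if $\nu = n+1$. It is nonempty exactly when $0 \leq m \leq n$. The hyperplane misses the vertices of the box, so $\Delta_m$ defines a smooth projective toric variety $M_m$ of dimension $\nu$, independent of $\epsilon$. Send $D_l^+$ and $D_l^-$ to the divisors on which $\theta_l$ equals the upper and lower endpoint of its interval. By the standard presentation \cite[\S 5.2]{Fulton}, $H^*(M_m)$ is the quotient of $\mathsf{S}$ by those $D_\delta$ whose face is empty. The same presentation applies to the subvariety $M_{m,\delta}$ belonging to the face $\delta$. The K\"ahler class of $\Delta_m$ is the sum of the divisors, weighted by their lattice distances from any interior point $\theta$. This sum is the image of $\sL_\epsilon 1_m$.

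Define $\Tr(f1_m) = \int_{M_m} f$ for $f \in \mathsf{S}$, and let $\Tr$ vanish on the summands with $\delta \neq 0$. For $l \leq n$, the upper $l$-th facet of $\Delta_m$ is a translate of the lower $l$-th facet of $\Delta_{m+1}$. For $l = n+1$, the two $l$-th facets of $\Delta_m$ have the same normal fan. Hence $\Tr(\beta_l \cdot f\alpha_l 1_m) = -\Tr(f\alpha_l 1_m \cdot \beta_l)$ whenever $f$ is a polynomial in $\st$ and the $D^\pm_{l'}$ with $l' \neq l$. It follows that $\Tr$ kills supercommutators. It therefore kills the ideal generated by the $1_m$ with $m \notin [0,n]$, and descends to $\sA$.

We claim that $c_\delta f 1_m \mapsto f|_{M_{m,\delta}}$ identifies $\sA 1_m$ with $\bigoplus_\delta H^*(M_{m,\delta})$. Different $\delta$ are $Q$-orthogonal, and for $g \in \mathsf{S}$ of degree $2k$,
\begin{equation} \label{eq:Toric}
Q(c_\delta f 1_m, \, c_\delta g 1_m) = (-1)^k \int_{M_{m,\delta}} f \bar g.
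\end{equation}
So the map is well defined by Poincar\'e duality, and it is clearly onto. Suppose that $\delta$ has $p_+$ plus signs and $p_-$ minus signs among the indices $l \leq n$. Its face is empty exactly when $m + p_+ > n$ or $m - p_- < 0$. In that case $c_\delta 1_m = 0$ in $\sA$, since the factors can be reordered to pass through a forbidden weight. Moreover $c_\delta D_{\delta'} = \pm c_{\delta'}^\ddagger c_{\delta + \delta'}$ when the supports are disjoint, and $\alpha_l D_l^- = \beta_l D_l^+ = 0$. Thus every relation of $H^*(M_{m,\delta})$ holds in $c_\delta \mathsf{S} 1_m$, which proves the claim.

The proposition now follows from (\ref{eq:Toric}), the hard Lefschetz theorem and the Hodge--Riemann relations on the varieties $M_{m,\delta}$.
\end{proof}

In particular, $\sA$ vanishes above degree $2\nu$, and $\sA^{2\nu}1_m$ is spanned by $\sL_\epsilon^\nu 1_m$.

The algebra $\sA$ has a second module structure. Give $\sA 1_m$ the weight $n - m$, and let $x \in V_\nu$ act by
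$$d_x(a) = -(-1)^{|a|}\, a x,$$
where $|a|$ is the unshifted degree. This action anticommutes with left multiplication by $V_\nu$. In it, $\st$ acts as multiplication by $-\st$, and $\beta_l\alpha_l$ as right multiplication by $-\alpha_l\beta_l$. Consequently $\sL_\epsilon$ acts as right multiplication by $\sL_\epsilon$. The form $Q$ is invariant for both module structures, in the second case because $\Tr$ kills supercommutators.

\subsection{The resolution of the diagonal} \label{sub:Diagonal}

Let $\mathcal{K} = \bigoplus_m 1_m\sA \otimes \cL^m$. For fixed $x \in Y_\nu$, the operators $y + d_x$, with $y \in Y_\nu$ acting by left multiplication, make $\mathcal{K}$ a complex of holomorphic bundles over $U_\nu$.

\begin{prop} \label{prop:Diagonal}
Let $x \in Y_\nu$.
\begin{enumerate}[(a)]
\item Left multiplication by $x$ and the operator $d_x$ are both exact on $\sA$.
\item The only cohomology sheaf of $(\mathcal{K}, y + d_x)$ is a skyscraper of length one at $[x]$, in the top degree. Evaluating $\Tr$ at $y = x$ identifies it with $\C$.
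\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{X} = \{q = 0, \, z' \neq 0\}/\U(1)_\C$. This smooth variety of dimension $2\nu$ is affine over $\CP^n$ and projective over its own affinization. By Beilinson's theorem, $\mathcal{T} = \bigoplus_{m=0}^n \cL^m$ generates its derived category. The variety is cut out by one function in the total space of a sum of copies of $\cO(-1)$ and $\cO$, on which $\cL^m$ has no higher cohomology for $m \geq -n$. So $\mathcal{T}$ has no higher self-extensions. It is thus a tilting bundle, and it identifies $D^b(\mathcal{X})$ with the derived category of $\mathsf{B} = \mathrm{End}(\mathcal{T})$ \cite{HVdB}. The entries of $\mathsf{B}$ are the polynomials of the appropriate weights, modulo $q$. We grade $\mathsf{B}$ by polynomial degree, so that $\mathsf{B}_0 = \C^{n+1}$.

We show that $\mathsf{B}$ is Koszul, using an argument of Kaledin \cite[\S 5.5]{BM}; see also \cite{McBW, SVdB}. The module $\mathsf{B}_0$ corresponds to a complex supported on the compact zero section $\CP^n \subset \mathcal{X}$, where $w = 0$. The form $\Theta$ trivializes the canonical bundle and has degree $2\nu$. Serre duality therefore pairs internal degree $e$ in $\mathrm{Ext}^i(\mathsf{B}_0, \mathsf{B}_0)$ with internal degree $2\nu - e$ in $\mathrm{Ext}^{2\nu - i}(\mathsf{B}_0, \mathsf{B}_0)$. Minimal resolutions give $e \geq i$ and $2\nu - e \geq 2\nu - i$. Hence $e = i$, as required.

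The relations of the quadratic dual of $\mathsf{B}$ say that $v^2$ vanishes modulo $q$, so this dual is $\sA$. The one-sided Koszul complexes resolve $\mathsf{B}_0$, and hence give complexes on $\mathcal{X}$ that are exact where $w \neq 0$. Their duals are the complexes in (a). The bimodule Koszul complex $\mathsf{B} \otimes \sA^* \otimes \mathsf{B}$ resolves $\mathsf{B}$, which corresponds to the structure sheaf of the diagonal under the tilting bundle $\mathcal{T} \boxtimes \mathcal{T}^*$. Restricting to $\mathcal{X} \times \{[x]\}$ gives a resolution of $\cO_{[x]}$, whose dual is $(\mathcal{K}, y + d_x)$. The functional $\Tr$ is nonzero and kills the image of $x + d_x$, so it identifies the cokernel.

This proves the proposition for points of $\{z' \neq 0\}$, and symmetrically for points of $\{w' \neq 0\}$. These two sets cover $Y_\nu$. If no single one contains both $x$ and $y$, then $\nu = n+1$ and exactly one of $z_{n+1}(x)$, $z_{n+1}(y)$ vanishes. The odd derivation $\partial/\partial\alpha_{n+1}$ of $\sA$ has anticommutator $z_{n+1}(y) - z_{n+1}(x)$ with $y + d_x$. So the complex is exact in this case too.
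\end{proof}

\subsection{From ADHM data to instantons} \label{sub:Construction}

A module $C$ defines an equivariant complex on $U_\nu$, with terms $\bigoplus_m C^i_m \otimes \cL^m(i)$ and differential $v$. Here $(i)$ denotes the twist by the $i$-th character of $\C^*$. We say that $C$ \emph{represents} a conical instanton $E$ if this complex is exact outside degree zero and its cohomology is equivariantly isomorphic to $E$.

\begin{lem} \label{lem:Hom}
Consider two bounded equivariant complexes on $U_\nu$ whose terms are sums of bundles $\cL^m(i)$ with $0 \leq m \leq n$. Suppose that $i' - i > -2\nu$ whenever the twist $i$ occurs in the first and $i'$ in the second. Then the morphisms from the first to the second in the equivariant derived category are the homotopy classes of chain maps. If the complexes come from modules, these morphisms are the module homomorphisms.
\end{lem}

\begin{proof}
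The cohomology of $\cO$ on $\{z \neq 0, \, w \neq 0\}$ is computed by Laurent monomials. Those contributing to $H^\nu$ have weight of absolute value at least $n+1$. Those contributing to $H^{2\nu}$ have degree at most $-2\nu - 2$. There is no other higher cohomology. So in weights $|m| \leq n$ and degrees greater than $-2\nu$, the hypersurface $Y_\nu$ has no higher cohomology, and its functions are the polynomials modulo $q$. This proves the first statement. For complexes coming from modules, chain maps have polynomial degree zero, and homotopies would have degree $-1$.
\end{proof}

\begin{prop} \label{prop:Forward}
If $C$ is an ADHM datum of level $\nu$, then $E(C)$ is a conical instanton on $U_\nu$ represented by $C$. The parallel maps $E(C) \to E(C')$ correspond bijectively to the module homomorphisms $C \to C'$. Isomorphic instantons come from unitarily isomorphic data.
\end{prop}

\begin{proof}
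For $v \in P_\nu$, the pair $(v, jv)$ satisfies the hypotheses of Lemma \ref{lem:Linear}(c). So the Laplacian of $hv$ is $|h|^2$ times that of $v$, for all $h \in \HH^*$. Thus $E(C)$ is constant along the $\HH^*$-orbits, and its connection is $\HH^*$-invariant. As for any complex of Hermitian holomorphic bundles, the projected connection on the harmonic spaces is the Chern connection of the cohomology. Its curvature has type $(1,1)$ for $I$, and by invariance for $J$ and $K$.

The second statement follows from Lemmas \ref{lem:Ward} and \ref{lem:Hom}. Finally, a module isomorphism intertwines $\sL$ and $\deg$, hence also $\sL^* = \Lambda$, and hence every $v^*$ by (\ref{eq:A2}). So the unitary factor in its polar decomposition is again a module isomorphism.
\end{proof}

\section{Instantons on $\U(r)$-bundles over $T^*\CP^n$} \label{sec:Ur}

We now show that every conical instanton comes from an ADHM datum. The necessary analysis is in \S\ref{sub:Hodge}, and the datum is constructed in \S\ref{sub:Datum}. In \S\ref{sub:Examples} we write down explicit solutions.

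\subsection{Hodge theory on the cone} \label{sub:Hodge}

The metric on $U_\nu$ is incomplete at the vertex. We control the vertex by a Hardy inequality, obtained by the method of Donnelly and Fefferman \cite{DF}. In this subsection $r = 2\sqrt{\rho}$, so that $|\db r| = 1$.

\begin{lem} \label{lem:Dirac}
For any conical instanton, $\Dirac = \db + \db^*$ is essentially self-adjoint on $C_c^\infty$. Moreover, for large $R$ and all $s \in C_c^\infty$,
\begin{equation} \label{eq:Vertex}
\|s\|_{L^2(r < R^{-2})} \leq \frac{C}{\log R} \left( \|s\| + \|\Dirac s\| \right).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_a$ be the wedge product with $\db_a \log \rho$, a form of norm $\rho^{-1/2}$. By (\ref{eq:Radial}), $\{\db_0, \eta_1\}$ is the wedge product with $-\rho^{-1}(2\Omega - \Omega_{\mathrm{rad}})$. Take the commutator with $\Lambda$, using Lemma \ref{lem:HKT} and the pointwise identity $[\Lambda, \eta_1] = \eta_0^*$. On $(0,p)$-forms with $p_0 \in \{0,1,2\}$ factors along $\HH v$, we obtain
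$$\{\db_1^*, \eta_1\} + \{\db_0, \eta_0^*\} = \rho^{-1} \big( 2(p - \nu) - (p_0 - 1) \big).$$
For $p \neq \nu$, the right side has a fixed sign and absolute value at least $\rho^{-1}$. By Lemma \ref{lem:Linear}(c), $\|\db_a s\|^2 + \|\db_a^* s\|^2 = \|\Dirac s\|^2$ for both values of $a$. So each anticommutator on the left, paired with $s$, is at most $\|\rho^{-1/2}s\|\,\|\Dirac s\|$ in absolute value. Since $\Dirac^2$ preserves degrees, this gives
\begin{equation} \label{eq:Hardy}
\|s/r\| \leq \|\Dirac s\| \qquad \text{for } s \in C_c^\infty \text{ with no component of degree } \nu.
\end{equation}

Suppose that $s \in L^2$ and $\Dirac s = \pm\sqrt{-1}\, s$. Each component $s_p$ is smooth and solves $(\Dirac^2 + 1)s_p = 0$. For a real Lipschitz function $f$ of compact support, integration by parts gives $\|\Dirac(fs_p)\|^2 + \|fs_p\|^2 = \int |\db f|^2 |s_p|^2$. For $p \neq \nu$, inequality (\ref{eq:Hardy}) then yields
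$$\|f s_p\|^2 \leq \int \left( |\db f|^2 - f^2/r^2 \right) |s_p|^2.$$
Take $f = \min\{(r - R^{-1})_+, 1\}\, \chi(r/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. As $R \to \infty$, the right side has a non-positive limit by dominated convergence. So $s_p = 0$ for $p \neq \nu$. As $\Dirac$ changes parity, $s = 0$. This proves essential self-adjointness.

In the variable $\log r$, the operator $r\Dirac$ is elliptic and translation-invariant on a cylinder with compact cross-section. The Fourier transform of an $L^2$ solution of $\Dirac s = 0$ is supported on the discrete set of indicial roots, so $s = 0$. Hence $\Dirac(C_c^\infty)$ is dense. A form $s \in C_c^\infty$ of degree $\nu$ is thus a limit of forms $\Dirac t_k$, with each $t_k$ of the opposite parity. By (\ref{eq:Hardy}),
$$\|s\|^2 = \lim \langle t_k, \Dirac s \rangle \leq \limsup \|t_k/r\|\, \|r \Dirac s\| \leq \|s\|\, \|r\Dirac s\|.$$
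Apply this to $\chi s$, where $\chi$ falls from $1$ to $0$ linearly in $\log r$ on $[R^{-2}, R^{-1}]$. This proves (\ref{eq:Vertex}) in degree $\nu$. In the other degrees it follows from (\ref{eq:Hardy}).
\end{proof}

Fix a conical instanton $E$ on $U_\nu$. Let $\mathcal{C}$ be the space of $L^2$ forms of type $(0,*)$ with values in $E \otimes \cL^{-n} \otimes \mathcal{K}$, graded by the form degree plus the degree in $\sA$, minus $2\nu$. We use the inner product on $\sA$ that Proposition \ref{prop:HR} and Lemma \ref{lem:Linear}(a) attach to $\sL_\epsilon$. It depends on $\epsilon$, but the space $\mathcal{C}$ and the product form $Q$ on it do not. With $y \in P_\nu$ denoting the variable point, acting by left multiplication, put
$$D_0 = \db_0 + y, \qquad D_1 = \db_1 + jy.$$
Directly from the definitions, $\db_0 y = \db_1(jy) = \db_0(jy) + \db_1 y = 0$. So $D_0$ and $D_1$ square to zero and anticommute. Both anticommute with every $d_x$. Both commute with $\Omega + \sL_\epsilon$, where $\sL_\epsilon$ acts by right multiplication. By Lemmas \ref{lem:Linear} and \ref{lem:HKT}, they satisfy (\ref{eq:Kahler}) for this Lefschetz operator, and so they have a common Laplacian $\Delta$.

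\begin{lem}[Hodge decomposition] \label{lem:Hodge}
The operators $D_a + D_a^*$ are essentially self-adjoint and have compact resolvent. Let $\mathcal{H}$ be their common kernel, $\Pi$ the projection onto it, and $G$ the Green's operator of $\Delta$. Then $h = D_0^*G$ is bounded, satisfies $\{D_0, h\} = 1 - \Pi$, and maps $\ker D_1$ into $\operatorname{im} D_1$. Moreover $r\mathcal{H} \subset L^2$.
\end{lem}

\begin{proof}
Write $D_0 + D_0^* = \Dirac + (y + y^*)$. The second term is bounded where $r$ is bounded. Cutting off by $\chi(r/R)$ therefore reduces essential self-adjointness to Lemma \ref{lem:Dirac}. That lemma and its proof apply equally to $\db_1$, and so the same holds for $D_1 + D_1^*$. By Proposition \ref{prop:Diagonal}(a) and homogeneity, $(y + y^*)^2 \geq cr^2$ with $c > 0$. The anticommutator $\{\Dirac, y + y^*\}$ is a bounded operator of order zero. Hence
$$\|\Dirac s\| + \|rs\| \leq C\left( \|(D_0 + D_0^*)s\| + \|s\| \right).$$
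With (\ref{eq:Vertex}) and Rellich's lemma, this gives compactness of the resolvent and the last assertion.

The four operators $D_a + D_a^*$ and $\sqrt{-1}(D_a - D_a^*)$ have the same graph norm on $C_c^\infty$, and the last two are conjugate to the first two by $(\sqrt{-1})^{\deg}$. So their closures are self-adjoint and have the same square. They preserve its finite-dimensional eigenspaces, on which the formal identities hold. The remaining statements follow, using $\{D_0^*, D_1\} = 0$.
\end{proof}

\subsection{The ADHM datum of an instanton} \label{sub:Datum}

\begin{prop} \label{prop:Exist}
Every conical instanton $E$ on $U_\nu$ is represented by a module $C$ concentrated in degrees $|i| < \nu$. This module has an invariant form $Q$ such that, for every $0 < \epsilon < \frac12$, the operator $\sL_\epsilon$ has the hard Lefschetz property and is polarized by $Q$.
\end{prop}

\begin{proof}
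\emph{Step 1: the module.} Let $H \cong \mathcal{H}$ be the cohomology of $(\mathcal{C}, D_0)$. It is finite-dimensional, and the operators $d_x$ make it a module of level $\nu$. Every class has a representative in $\ker D_0 \cap \ker D_1$, and this space is preserved by $d_x$. Since $Q(D_0 s, t) = Q(s, D_1 t)$, such representatives define an invariant form $Q$ on $H$, independent of $\epsilon$. The space $\mathcal{H}$ is an $\mathfrak{sl}_2$-submodule of $\mathcal{C}$. So $\Omega + \sL_\epsilon$ has the hard Lefschetz property on $H$, and $Q$ polarizes it. For $s \in \mathcal{H}$ we have $\Omega \wedge s = -\frac12 D_0(\db_1\rho \wedge s)$, and $\db_1 \rho \wedge s \in L^2$. Thus $\Omega$ acts as zero on $H$, and the same conclusions hold for $\sL_\epsilon$.

\emph{Step 2: linearization.} Let $x \in Y_\nu$ be small, and put $\iota_x = (1 + hd_x)^{-1}$. By the homological perturbation lemma, $\iota_x$ is a quasi-isomorphism from $(\mathcal{H}, \Pi d_x \iota_x)$ to $(\mathcal{C}, D_0 + d_x)$. For $s \in \mathcal{H}$ we have $d_x s \in \ker D_1$. The operator $h$ maps $\ker D_1$ into $\operatorname{im} D_1$, which is preserved by $d_x$ and killed by $\Pi$. Therefore $\Pi d_x (hd_x)^k s = 0$ for $k \geq 1$, and the perturbed differential is simply the action of $x$ on $H$. This is the mechanism behind the linearity theorem of Green and Lazarsfeld \cite{GL}.

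\emph{Step 3: localization.} Put $K = y + d_x$ and $D = \db + K = D_0 + d_x$. Outside any neighborhood of $[x]$, the Laplacian $\{K, K^*\}$ is bounded below by a positive multiple of $1 + r^2$. This follows from Proposition \ref{prop:Diagonal}(b) on compact sets, and from Proposition \ref{prop:Diagonal}(a) near the vertex and near infinity. In that region put $\eta = K^*\{K, K^*\}^{-1}$. Then $\{D, \eta\} = 1 + N$, where $N$ is a bounded nilpotent bundle map commuting with $D$. So $\eta' = \eta(1+N)^{-1}$ is bounded and $\{D, \eta'\} = 1$.

Let $\chi$ vanish near $[x]$ and equal $1$ outside a compact subset of a ball $B \ni [x]$. The chain map $1 - \{D, \chi\eta'\}$ shows that $(\mathcal{C}, D)$ is homotopy equivalent to its subcomplex of forms compactly supported in $B$. By the local $L^2$ Dolbeault lemma and Proposition \ref{prop:Diagonal}(b), the cohomology of this subcomplex is the fiber $E_{[x]}$, placed in degree zero. On a smooth cocycle, the isomorphism takes the component of form degree zero, evaluates it at $y = x$, and applies $\Tr$.

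\emph{Step 4: $H$ represents $E$.} By Steps 2 and 3, $(H,x)$ is exact outside degree zero for small $x \in Y_\nu$, and hence for all $x \in Y_\nu$. Let $E'$ be its cohomology bundle. Let $s(x) \in \mathcal{H}$ be a local holomorphic family of cocycles. Then $\iota_x s(x)$ depends holomorphically on $x$ and is killed by the elliptic operator $D + D_0^*$, so it is smooth in $(x,y)$. The $\db_y$-derivative of its component of form degree zero lies in the image of $K$, which $\Tr$ kills at $y = x$. So the isomorphisms of Step 3 depend holomorphically on $x$. They commute with $\U(1)$, because the two weights of $1_m \sA 1_m$ add up to $n$ and cancel the factor $\cL^{-n}$. We obtain a holomorphic isomorphism $\phi \colon E' \to E$ near the vertex.

Expand $\phi = \sum_{k \in \Z} \phi_k$ in homogeneous components, each of which extends to $U_\nu$. For $v \in P_n$, the operators $v$ and $jv$ commute with $\sL_\epsilon$. As in Proposition \ref{prop:Forward}, Lemma \ref{lem:Linear} shows that $E'$ is trivial on the projective line $\HH^* v/\C^*$. Triviality is an open condition, so this holds for all $v$ in a nonempty open subset of $P_\nu$. Since $E$ is trivial on all these lines, $\phi_k = 0$ for $k < 0$. The same applies to $\phi^{-1}$. Hence $\phi_0$ is an equivariant isomorphism.

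\emph{Step 5: the degrees.} Since $\sL_\epsilon^{\nu+1} = 0$ in $\sA$, the hard Lefschetz property gives $H^i = 0$ for $|i| > \nu$. Consider the natural map $\bigoplus_m \sA 1_m \otimes H_m^{-\nu} \to H$. The pullback of $Q$ is an orthogonal sum over $m$. Each term is a nonzero multiple of the product of the form on $\sA 1_m$ with the form $Q(\sL_\epsilon^\nu\,\cdot, \cdot)$ on $H_m^{-\nu}$. So the pullback is nondegenerate, and the map is injective. Its image is acyclic on $Y_\nu$ by Proposition \ref{prop:Diagonal}(a). The $Q$-orthogonal complement $C$ of the image has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Propositions \ref{prop:Extension} and \ref{prop:Forward}, it remains to show that every conical instanton $E$ on $U_\nu$ comes from an ADHM datum. Take $C$ from Proposition \ref{prop:Exist}. We claim that $\sL$ itself has the hard Lefschetz property on $C$. For $\nu = n$ there is nothing to prove, so let $\nu = n+1$.

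Regarded as a module of level $n$, the space $C$ lies in degrees $|i| \leq n$ and represents $E|_{U_n}$. Proposition \ref{prop:Exist} also represents $E|_{U_n}$ by a module $C'$ in degrees $|i| \leq n-1$, on which $\sL$ has the hard Lefschetz property. By Lemma \ref{lem:Hom}, there are homomorphisms $C' \to C \to C'$ whose composite is the identity. So $C \cong C' \oplus C''$ over $\sA_n$, with $C''$ acyclic on $Y_n$.

Consider the natural map $\psi \colon \bigoplus_m \sA_n 1_m \otimes (C'')_m^{-n} \to C''$. The mapping cone of the associated complexes is acyclic. Since $\psi$ is bijective in degree $-n$, the cone is homotopy equivalent to a complex involving only the twists $-n+1, \ldots, n$. By Lemma \ref{lem:Hom} it is contractible. Thus $\psi$ is a homotopy equivalence, and so an isomorphism, as there are no nonzero homotopies between complexes coming from modules. Proposition \ref{prop:HR} for $\sA_n$ now gives the hard Lefschetz property on $C''$. This proves the claim.

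The Hermitian forms on the primitive spaces of $\sL$ are therefore nondegenerate. They are limits of positive forms as $\epsilon \to 0$, so $Q$ polarizes $\sL$. Since $\sL$ is central, Lemma \ref{lem:Linear} provides an inner product satisfying (\ref{eq:A2}). So $C$ is an ADHM datum. By Lemma \ref{lem:Ward} there is a parallel isomorphism $E(C) \to E$, and its unitary factor is a gauge equivalence.
\end{proof}

\subsection{Explicit instantons} \label{sub:Examples}

Data concentrated in degrees $|i| \leq 1$ take the familiar form of a monad.

\begin{lem} \label{lem:Monad}
Let $S$ and $W$ be Hermitian spaces graded by weights $0 \leq m \leq n$. Let $a(v) \colon S \to W$ be linear in $v \in V_{n+1}$, obey the weight rules, and be injective for $v \in P_{n+1}$. If $a(jv)^*a(v)$ is $q(v)$ times a constant operator, then
$$S \xrightarrow{\ a(v)\ } W \xrightarrow{\ a(jv)^*\ } S$$
is an ADHM datum, for suitable inner products on the outer terms. Every datum of level $n+1$ in degrees $|i| \leq 1$ arises in this way.
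\end{lem}

\begin{proof}
Let $Q$ be the given inner product on $C^0 \times C^0$ and on $C^1 \times C^{-1}$, and its negative on $C^{-1} \times C^1$. This form is invariant. For $s \in S_m$, with $\theta = (n + \frac12 - m)/(n+1) \in (0,1)$, we have
$$Q(\sL s, s) = \sum_{l=0}^n \left( \theta\, |\beta_l s|^2 + (1 - \theta)\, |\alpha_l s|^2 \right).$$
This is positive for $s \neq 0$, by injectivity on $P_n$. Now apply Lemma \ref{lem:Linear}. Conversely, the polarization of a datum identifies $C^1$ with $C^{-1}$ and the second map with $a(jv)^*$.
\end{proof}

\begin{example} \label{ex:One}
Let $B$ be an $r \times (n+1)$ matrix of rank $r$. Take $S = \C$ of weight $1$, and
$$a(v) = \left( (1 + B^*B)^{1/2} z', \ z_{n+1}, \ \bar B w' \right) \in \C^{n+1} \oplus \C \oplus \C^r,$$
where the summands have weights $2$, $1$, $0$. Then $a(jv)^*a(v) = -q(v)$, and we obtain an instanton of rank $n + r$. The module is generated by the line $S$, so the instanton is irreducible. The unitary isomorphism class of the datum determines $B^*B$, and $\SU(n+1)$ acts on this matrix by conjugation. For $r = 0$ we obtain an $\SU(n+1)$-invariant instanton $\cQ$ of rank $n$.
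\end{example}

\begin{example} \label{ex:Two}
This example adapts the special instanton bundles on $\CP^{2n+1}$ \cite{OS, MCS}. Let $S$ be the space of polynomials in one variable $t$ of degree less than $k$, with weight $1$. Let $W$ consist of two copies of the polynomials of degree less than $k + n$, with weights $2$ and $0$. Give each copy the inner product $\int f \bar g\, d\mu$, for a positive measure $\mu$ on $\R$ with infinite compact support. Regard $z'$ and $w'$ as polynomials of degree at most $n$, and put $a(v)f = (z'f, w'f)$. Then
$$\langle a(v)f, a(jv)g \rangle = \int (-z'w' + w'z')\, f \bar g \, d\mu = 0,$$
so we obtain an instanton of rank $2n$.

These modules are generated by $S$. A homomorphism $\phi$ between two of them satisfies $\phi(t^i) = t^i\phi(1)$ on $S$, and so is a scalar on $S$ and $W$ for reasons of degree. Hence the instantons are irreducible. Two of them are equivalent only if their moments $\int t^i d\mu$, $0 \leq i \leq 2(k+n-1)$, are proportional. The possible moments fill an open cone in $\R^{2(k+n)-1}$.
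\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Families}]
Use Example \ref{ex:One} with $r = 1$ for (a), and Example \ref{ex:Two} for (b).
\end{proof}

\section{Instantons on $\SO(3)$-bundles over $T^*\CP^2$} \label{sec:SO3}

From now on $n = 2$, and $A$ is an $\Sp(2)$-instanton with gauge group $\SO(3)$, adjoint bundle $\fg$, and quadratic curvature decay. In \S\ref{sub:Charges} we attach two integers to $A$. In \S\ref{sub:Inequality} we prove an inequality between them, and in \S\ref{sub:Classification} we prove Theorem \ref{thm:SO3}.

\subsection{Characteristic numbers} \label{sub:Charges}

By Proposition \ref{prop:Extension}, $A$ extends to the compact orbifold $\overline{X} = U_3/\HH^*$. The complement of $X$ is $X_\infty = U_2/\HH^* \cong \mathrm{Gr}_2(\C^3)$, a copy of $\CP^2$ with isotropy group $\Z_2$. We orient quaternionic submanifolds so that instantons restrict to ASD connections.

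Let $\lambda = c_1(\cL)$, and let $\xi$ be the Euler class of the rank-four orbibundle of which $u$ is a section. The exact sequence of the pair $(\overline{X}, X)$ shows that $\xi$ and $\lambda^2$ span $H^4(\overline{X}; \R)$. For $l \leq 2$, the pair $(z_l, w_l)$ is a section of an orbibundle with Euler class $\xi - \lambda^2$, and it vanishes on the closure of a copy of $T^*\CP^1$. Two of these copies meet in one point of $X$, and each meets $X_\infty$ in one orbifold point. So $\int (\xi - \lambda^2)^2 = 1$ and $\int \xi(\xi - \lambda^2) = \frac12$. On $X_\infty$, the bundle $\cL^2$ is the Pl\"ucker bundle and has ASD curvature, so $2\int \xi\,(2\lambda)^2 = -1$. Therefore
$$\int_{\overline{X}} \xi^2 = \frac38, \qquad \int_{\overline{X}} \xi\lambda^2 = -\frac18, \qquad \int_{\overline{X}} \lambda^4 = \frac38.$$

Define $k$ and $\kappa$ by
$$p := -p_1(\fg) = 4k\,\xi - \kappa\,\lambda^2.$$
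Each flat plane closes up to a map $S^4 \to \overline{X}$, on which $\xi$ integrates to $1$ and $\lambda$ vanishes. So $k$ is the instanton number on every flat plane, a non-negative integer. Also $\kappa$ is the Pontryagin number of $\fg$ on the zero section, so it is an integer. The energy of $A_\infty$ on the manifold $X_\infty$ is a positive constant times $e := 2\int \xi p = 3k + \kappa/4$, and
\begin{equation} \label{eq:Quadratic}
6e^2 - \int_{\overline{X}} p^2 = 8k(6k + \kappa).
\end{equation}

For $\fg = \R \oplus \cL^m$ we have $(k,\kappa) = (0, m^2)$. The monad of Example \ref{ex:One} gives $c(\cQ \otimes \cL^{-1}) = (1+\lambda)^3/(1 - \xi)$. So $\det \cQ = \cL^5$, and $\fg = \mathfrak{su}(\cQ)$ has $(k,\kappa) = (1,-3)$. Along $X_\infty$, the isotropy group acts nontrivially on $\cL^5$, so its eigenspaces split $\cQ|_{X_\infty}$ into two parallel line bundles. In all these examples, then, $A_\infty$ is abelian. Its curvature is a parallel multiple of the Fubini--Study form, which spans the harmonic $2$-forms on $X_\infty$.

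\begin{lem} \label{lem:Charges}
If $k = 0$, then $A$ is the standard connection on $\R \oplus \cL^m$ for some $m \geq 0$. If $k > 0$, then $4k + \kappa > 0$.
\end{lem}

\begin{proof}
Suppose $k = 0$. Then $F_A$ vanishes on all flat planes. The tangent space $T_xX$ is the $q$-orthogonal complement of $\HH x$, and $q$ is nondegenerate on it. As a quaternionic space with a form, it is thus isomorphic to the span of $\alpha_0, \alpha_1, \beta_0, \beta_1$. So it contains a circle of isotropic quaternionic lines, each tangent to a flat plane. Two-forms of type $\mathfrak{sp}(2)$ correspond to complex quadratic forms on $T_xX \cong \C^4$ satisfying a reality condition, compatibly with restriction to quaternionic lines. The curvature $F_\cL$ corresponds to a nonzero multiple of $q$. Three skew lines in $\CP^3$ lie on a unique quadric, so $F_A = F_\cL \otimes \gamma$ for some section $\gamma$. As $F_\cL$ is nondegenerate, the Bianchi identity shows that $\gamma$ is parallel. The first statement follows, since $X$ is simply connected and $\lambda$ generates $H^2(X;\Z)$.

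The energy of $A$ on any $\SU(3)$-translate of $T^*\CP^1$ is a positive multiple of $\int (\xi - \lambda^2)p = \frac12(4k + \kappa)$. If it is zero, then the restriction of $F_A$ to the zero section is a $(1,1)$-form that vanishes on all complex lines. This forces $\kappa = 0$, and hence $k = 0$.
\end{proof}

\subsection{A sharp inequality} \label{sub:Inequality}

Identity (\ref{eq:Jacobi}) below is the Jacobi identity for Atiyah classes \cite{Kapranov}. On compact hyperk\"ahler manifolds, identities of this kind give relations between characteristic numbers \cite{HS}. On $X$ they also produce boundary terms, and for gauge group $\SO(3)$ the non-topological parts of these terms turn out to have the same sign.

\begin{prop}[Charge inequality] \label{prop:Inequality}
We have $k(6k + \kappa - 3) \leq 0$.
\end{prop}

\begin{proof}
The objects $\sigma$, $\db_a$, $\Omega$, $\Lambda$, $\Theta$ of \S\ref{sub:Cones} are defined on $X$ in the same way. On sections of an instanton bundle, $\Lambda\Box = -\frac14\nabla^*\nabla$. The constants $c_i$ below do not depend on $A$.

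\emph{Step 1: pointwise identities.} Let $a, b, c$ be indices for $T = \Lambda^{1,0}X$, contracted by the standard parallel symplectic form $\omega^{ab}$. Regard $F_A$ as a $(0,1)$-form $(F_a)$ with values in $T \otimes \fg$, and the Riemann tensor as a $(0,1)$-form $(R_{abc})$ with values in $S^3T$. Multiply each by a constant phase so that it is real, meaning fixed by the product of $\sigma$ with the quaternionic structures of the factors $T$. By the Bianchi identity, both are closed under $\db_0$, and hence under $\db_1$. Normalize the metric on $\fg$ so that the bracket is the cross product. Define real $(0,2)$-forms, closed under both operators, by
$$\tau_{ab} = \langle F_a \wedge F_b \rangle, \qquad \tau = \omega^{ab}\tau_{ab}, \qquad \Phi_{ab} = [F_a \wedge F_b].$$
The function $\Lambda\tau$ is a nonzero constant times $|F_A|^2$. We pair values in $S^2T \otimes \fg$ by the bilinear form induced by $\omega$ and the metric of $\fg$, which is positive on real elements. The formula for the inner product of two cross products gives
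\begin{equation} \label{eq:Cross}
\langle \Phi \wedge \Phi \rangle = -\tau^2 - \omega^{ac}\omega^{bd}\tau_{ad}\tau_{bc} = -\tfrac32\,\tau^2 + 4\operatorname{Pf}(\tau_{ab}).
\end{equation}
Here $\operatorname{Pf}(\tau_{ab}) \wedge \Theta$ is a constant multiple of the Chern--Weil form of $p^2$.

We may also regard $F_A$ as a real section $f$ of $S^2T \otimes \fg$. The Bianchi identity says that $\nabla_a f_{bc}$ is totally symmetric, so $\db_1 f_{ab}$ is a nonzero constant times $\nabla_a F_b$. Apply $\db_0$ and commute it with $\nabla_a$. After rescaling $f$ by a real constant, we get
\begin{equation} \label{eq:Jacobi}
\Box f = \Phi - \Psi,
\end{equation}
where $\Psi_{ab}$ is a real constant times $R_{ab}{}^c \wedge F_c$. Note that $\Lambda\Psi = \mathcal{R}f$, where $\mathcal{R}$ is a constant multiple of the curvature operator.

\emph{Step 2: a boundary formula.} Let $\chi$ be a cutoff on $[0,\infty)$ equal to $1$ near $0$. For $(0,2)$-forms, put
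$$(\varphi, \psi) = \lim_{R \to \infty} \int_X \chi(\rho/R^2)\, \langle \varphi \wedge \psi \rangle \wedge \Theta.$$
Let $g$ be a section, and let $\psi$ be closed under $\db_0$ and $\db_1$. Suppose that their rescalings converge to homogeneous limits $g_\infty$ and $\psi_\infty$ on $U_2$, with norms of orders $|x|^{-2}$ and $|x|^{-4}$. Suppose also that $\psi_\infty$ has no component along $\HH v$. Integrate by parts twice to move $\Box$ onto $\chi$, and rescale. By (\ref{eq:Radial}), $\Box\chi \wedge \psi_\infty = (2\chi' + \rho\chi'')\,\Omega_{\mathrm{rad}} \wedge \psi_\infty$. Since $\int_0^\infty (2\chi' + \rho\chi'')\,d\rho = -1$, we obtain
\begin{equation} \label{eq:Boundary}
(\Box g, \psi) = -c_0 \int_\Sigma \langle g_\infty, \Lambda\psi_\infty \rangle, \qquad c_0 > 0,
\end{equation}
where $\Sigma = \{\rho = 1\} \subset U_2$. The forms $\tau$, $\Phi$, $\Psi$ satisfy the hypothesis on $\psi$, because $A_\infty$ and the Levi-Civita connection of the cone are conical instantons. Along $\Sigma$ we have
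\begin{equation} \label{eq:Link}
\Lambda\Box g_\infty = -\tfrac14 \left( \nabla_\Sigma^*\nabla_\Sigma + 8 \right) g_\infty.
\end{equation}

\emph{Step 3: the term $(\tau,\tau)$.} Use the Green's function of $X$ to solve $\Lambda\Box g = \Lambda\tau$ with $g = O(|x|^{-2})$. The form $\tau - \Box g$ is killed by $\db_0$, $\db_1$ and $\Lambda$, so it is harmonic by (\ref{eq:Kahler}). It is a decaying $(0,2)$-form on a Ricci-flat K\"ahler manifold, so it vanishes by Bochner's formula and the maximum principle. The rescalings of $g$ converge to a homogeneous function, because the cone has no nonzero harmonic function bounded by a multiple of $|x|^{-2}$. By (\ref{eq:Boundary}) and (\ref{eq:Link}),
\begin{equation} \label{eq:N1}
(\tau,\tau) = 4c_0 \int_\Sigma \Lambda\tau_\infty \, (\nabla_\Sigma^*\nabla_\Sigma + 8)^{-1} \Lambda\tau_\infty = c_1 e^2 + N_1.
\end{equation}
Here $c_1e^2$, with $c_1 > 0$, is the contribution of the mean value of $\Lambda\tau_\infty$. The remainder $N_1$ is non-negative, and vanishes when $|F_{A_\infty}|$ is constant on $\Sigma$.

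\emph{Step 4: the term $(\Psi,\Psi)$.} Let $\tau'_{ab}$ and $\tau'$ be the analogues of $\tau_{ab}$ and $\tau$ for the instanton $T$. By the total symmetry of $R_{abc}$, the form $\langle \Psi \wedge \Psi \rangle$ is a constant times the full contraction of $\tau'_{ab}$ with $\tau_{ab}$. Polarizing the second equality in (\ref{eq:Cross}), we see that $(\Psi,\Psi)$ is a linear combination of $(\tau', \tau)$ and $\int_{\overline{X}} c_2(T)\,p$. As in Step 3, $\tau' = \Box g'$, and $g'_\infty$ is constant on $\Sigma$ by $\SU(3)$-invariance. So $(\tau',\tau)$ is a multiple of $e$. Thus $(\Psi,\Psi)$ is a linear function of $(k,\kappa)$, with coefficients independent of $A$.

\emph{Step 5: the difference $(\Phi,\Phi) - (\Psi,\Psi)$.} By (\ref{eq:Jacobi}), (\ref{eq:Boundary}) and (\ref{eq:Link}), this difference equals
$$(\Box f, \Box f + 2\Psi) = c_0 \int_\Sigma \left( \tfrac14 |\nabla_\Sigma f_\infty|^2 + 2|f_\infty|^2 - 2\langle f_\infty, \mathcal{R}f_\infty \rangle \right).$$
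The section $f_\infty$ is the pullback of a $\fg$-valued ASD form under the Riemannian submersion $\Sigma \to X_\infty$. The horizontal part of $\nabla_\Sigma f_\infty$ is the derivative $\nabla' f_\infty$ on $X_\infty$. The other components are algebraic in $f_\infty$, and are equivariant under the group $\Sp(1)$ that acts irreducibly on ASD forms. So $|\nabla_\Sigma f_\infty|^2 - |\nabla' f_\infty|^2$ is a constant times $|f_\infty|^2$.

On the cone, $\mathcal{R}$ is a trace-free $\SU(3)$-invariant endomorphism of these ASD forms. Its eigenvalues on $\Sigma$ are therefore $2c_2, -c_2, -c_2$, the first belonging to the Fubini--Study form. For $\fg = \R \oplus \cL$ we have $\Phi = 0$, so $\mathcal{R}f_\infty = \frac14(\nabla_\Sigma^*\nabla_\Sigma + 8)f_\infty$. This shows that $c_2 > 0$. Let $f_\infty^\perp$ be the part of $f_\infty$ orthogonal to the Fubini--Study form. Then
\begin{equation} \label{eq:N2}
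(\Phi,\Phi) - (\Psi,\Psi) = c_3 e + N_2, \qquad N_2 = c_0\int_\Sigma \left( \tfrac14|\nabla' f_\infty|^2 + 6c_2 |f_\infty^\perp|^2 \right) \geq 0.
\end{equation}

\emph{Step 6: the constants.} Integrate (\ref{eq:Cross}), and substitute (\ref{eq:N1}), (\ref{eq:N2}) and Step 4. After dividing by $c_1/4$, we get
$$6e^2 - c_4 \int_{\overline{X}} p^2 + c_5 k + c_6 \kappa = -\frac{6N_1 + 4N_2}{c_1} \leq 0.$$
Equality holds for the examples of \S\ref{sub:Charges}. For $\R \oplus \cL^m$ we have $\int p^2 = 6e^2 = 3m^4/8$ and $\kappa = m^2$. As $m$ is arbitrary, $c_4 = 1$ and $c_6 = 0$. By (\ref{eq:Quadratic}), the left side is then $8k(6k + \kappa) + c_5k$. The example $\mathfrak{su}(\cQ)$ gives $c_5 = -24$.
\end{proof}

\subsection{The classification} \label{sub:Classification}

\begin{proof}[Proof of Theorem \ref{thm:SO3}]
By Lemma \ref{lem:Charges}, we may assume that $k \geq 1$ and $4k + \kappa \geq 1$. Proposition \ref{prop:Inequality} gives $6k + \kappa \leq 3$. Hence $(k,\kappa) = (1,-3)$.

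Since $\kappa$ is odd, $w_2(\fg) \neq 0$. So $A$ lifts to a rank-two instanton $E$ with $\det E = \cL^5$, whose real Chern classes on $\overline{X}$ are those of $\cQ$. Along $X_\infty$, the isotropy group splits $E$ into line bundles with first Chern classes $a_+\lambda$ and $a_-\lambda$, where $a_+$ is even and $a_-$ is odd. The equations $a_+ + a_- = 5$ and $(a_+ - a_-)^2 = 4e = 9$ give $(a_+, a_-) = (4,1)$, and the same holds for $\cQ$.

By Kawasaki's Riemann--Roch theorem \cite{Kawasaki}, the holomorphic Euler characteristic of a bundle on the orbifold $U_3/\C^*$ depends only on its Chern character and on those of its isotropy eigenbundles. So the numbers $\chi(E \otimes \cL^{-m}(-i))$ agree with those for $\cQ$. Let $C$ be the ADHM datum of $E$. For $|i| \leq 2$ and $0 \leq m \leq 2$, the proof of Lemma \ref{lem:Hom} shows that $\chi(E \otimes \cL^{-m}(-i))$ equals $(-1)^i \dim C^i_m$ plus a fixed linear combination of the dimensions in higher degrees. By descending induction on $i$, the spaces $C^i_m$ have the same dimensions as those of $\cQ$.

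By Lemma \ref{lem:Monad}, $C$ is therefore given by a map
$$a(v) = (Gz', \ bz_3 + cw_3) \in \C^3 \oplus \C,$$
with $a(jv)^*a(v) = -t\,q(v)$ for some constant $t$. This equation reads
$$G^*G = t, \qquad b\bar c = 0, \qquad |b|^2 - |c|^2 = t.$$
Injectivity on $P_2$ forces $t > 0$, and so $c = 0$. After a change of bases, $a(v) = (z', z_3)$. Thus $E \cong \cQ$.

The connection on $\mathfrak{su}(\cQ)$ is irreducible and $\SU(3)$-invariant, so it is $A_\wedge$ by the classification in \cite{AMW}. Its second Stiefel--Whitney class is nonzero, which proves the statement about $\SU(2)$.
\end{proof}

\end{document}
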